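\documentclass[11pt]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand\ceff{\mathscr{C}}
\newcommand\rt{\varnothing}
\newcommand\cd{\mathsf{c}}
\newcommand\res{\mathscr{R}}
\newcommand\en{\mathscr{E}}
\newcommand\E{\mathbf{E}}
\newcommand\Pt{\mathbf{P}}
\newcommand\ind{\mathbf{1}}
\newcommand\dd{\,\mathrm{d}}
\DeclareMathOperator{\capa}{cap}

\title{Conductance of an arbitrary tree with critical random weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

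\begin{abstract}
We put identically distributed random weights on the edges of an arbitrary tree
and multiply them along the branches to obtain conductances. Lyons and Pemantle
decided whether the resulting walk is transient, except at one critical value of
the branching number. We settle this critical case in two regimes, by computing
the expected conductance up to constants that do not depend on the tree.

In the subdiffusive regime, the random linear network behaves like a
deterministic \emph{nonlinear} one. The walk is transient if and only if the tree
carries a flow with finite energy of exponent $\kappa\wedge2$, with a logarithmic
correction when $\kappa=2$. Here $\kappa>1$ is the order of the moment of the
weights that equals their mean. The maximal flow obeys the same criterion with
exponent $\kappa$. When the logarithms of the weights are centered with finite
variance, we show that the capacity condition found sufficient by Pemantle and
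Peres is also necessary, on every tree.

\medskip\noindent\textbf{Keywords.} Random walks in random environments, trees,
conductance, nonlinear capacity, maximal flow.

\noindent\textbf{2020 Mathematics Subject Classification.} 60K37, 60J45, 31C45, 60J80.
\end{abstract}

\section{Introduction}

A walk on a network is transient exactly when some flow to infinity has finite
energy. On trees, Lyons \cite{L90,L92} discovered that a criterion of the same kind
decides whether percolation survives. Pemantle and Peres \cite{PP10} later showed
that the Ising model with plus boundary condition is governed by a cubic energy.
These criteria hold on every tree, including at the critical point.

For random walks in random environments, Lyons and Pemantle \cite{LP92} located
the phase transition on every tree, but left the critical point open. It has since
been studied in depth on regular and Galton--Watson trees, for instance in
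\cite{HS07,FHS,AdR,Hu,Kagan}. Much less is known on other trees, where the main
references remain \cite{P93,PP95}.

Our starting point is a theorem of Rousselin \cite{R}. In the subdiffusive regime,
the expected conductance of the first $n$ levels of a critical weighted
Galton--Watson tree can be much smaller than the order $1/n$ found in the related
models of \cite{ABL,CHL}. We show that this anomalous rate is the value of a
nonlinear capacity, and that the same capacity gives the expected conductance, and
the type of the walk, on all trees.

\subsection{Conductance and flows on a tree}

Let $t$ be a deterministic, locally finite tree with root $\rt$. We write $|x|$ for
the height of a vertex $x$, $x_*$ for its parent, $t_k$ for the $k$-th level,
$y\preceq x$ when $y$ is an ancestor of $x$ (possibly $x$ itself), and $x\wedge y$
for the last common ancestor. The root is given an extra parent $\rt_*$.

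Given weights $A(x)\in(0,\infty)$ for $x\ne\rt$, the edge $\{x_*,x\}$ receives the
conductance
\[
  \cd(x)=\prod_{\rt\prec y\preceq x}A(y),\qquad \cd(\rt)=1 .
\]
The associated walk moves from $x$ to a child $y$ with weight $A(y)$, and to $x_*$
with weight $1$. Let $\beta_n$ be the effective conductance between $\rt_*$ and
$t_n$. It is also the probability that the walk started at $\rt$ reaches $t_n$
before $\rt_*$. The walk is transient if and only if the decreasing limit
$\beta_\infty$ is positive. We refer to \cite{LyPe} for this background.

For $n\le\infty$, a \emph{flow to level $n$} is a function $\theta\ge0$ on
$\{x\in t:|x|\le n\}$ such that $\theta(x)=\sum_{y:\,y_*=x}\theta(y)$ whenever
$|x|<n$. Its strength is $\theta(\rt)$, and a \emph{unit} flow has strength $1$.
The \emph{maximal flow} $F_n$ is the largest strength of a flow to level $n$ with
$\theta\le\cd$. It decreases to $F_\infty$.

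\subsection{Critical random weights}

Let $A$ be a random variable in $(0,\infty)$. We assume that
\begin{equation}\label{hind}\tag{$H_{\text{ind}}$}
  \begin{gathered}
  \text{the families $(A(y))_{y:\,y_*=x}$, for $x\in t$, are independent,}\\
  \text{and every $A(y)$ has the law of $A$.}
  \end{gathered}
\end{equation}
The weights of siblings may depend on each other in any way. By \cite{LP92}, the
walk is almost surely transient if the branching number of $t$ is larger than
$1/\min_{0\le s\le1}\E[A^s]$, and almost surely recurrent if it is smaller.

The behavior in case of equality depends on where this minimum is attained. Our
main concern is the regime of \cite{R}, where it is attained at $s=1$ with a
negative slope:
\begin{equation}\label{hder}\tag{$H_{\text{derivative}}$}
  m:=\E[A]<\infty\quad\text{and}\quad \E[A\log A]<0 .
\end{equation}
Then $m<1$ by Jensen's inequality. Let
$\kappa=\inf\{s>1:\E[A^s]=m\}\in(1,\infty]$. As in \cite{R}, we assume
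\begin{equation}\label{hkappa}\tag{$H_\kappa$}
  \E[A^\kappa\log^+A]<\infty\quad\text{if $\kappa\le2$},\qquad
  \E[A^2]<\infty\quad\text{if $\kappa>2$}.
\end{equation}
In the second case $\E[A^2]<m$. On the $d$-ary tree with $m=1/d$, the theorem of
\cite{R} says that $\E[\beta_n]$ has order $n^{-1/(\kappa-1)}$, $1/(n\log n)$ or
$1/n$, according as $\kappa<2$, $\kappa=2$ or $\kappa>2$.

A \emph{gauge} is a continuous non-decreasing function $\gamma$ on $[0,\infty)$
that vanishes at $0$ and only there. We define the energy of a flow to level $n$,
and the capacity of $t$, by
\[
  \en_\gamma(\theta)=\sum_{|x|\le n}\theta(x)\,\gamma\big(m^{-|x|}\theta(x)\big),
  \qquad
  \capa_n^\gamma(t)=\sup\big\{\theta(\rt):\ \en_\gamma(\theta)\le\theta(\rt)\le1\big\}.
\]
For $\gamma(z)=z^{\kappa-1}$, homogeneity gives the familiar nonlinear capacity
\[
  \capa^\gamma_n(t)=\Big(\inf_{\mu\text{ unit flow}}\ \sum_{|x|\le n}
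  m^{-(\kappa-1)|x|}\mu(x)^\kappa\Big)^{-1/(\kappa-1)} .
\]
For $\gamma(z)=z$, it is the value of $\beta_n$ in the \emph{averaged network},
where every weight is replaced by $m$. Here is our main result.

\begin{theorem}\label{thm:main}
Assume \eqref{hind}, \eqref{hder} and \eqref{hkappa}, and let
\[
  \gamma(z)=\begin{cases}
  z^{\kappa-1}&\text{if $1<\kappa<2$,}\\
  z\log(e+1/z)&\text{if $\kappa=2$,}\\
  z&\text{if $\kappa>2$.}\end{cases}
\]
There is a constant $C$, depending only on the law of $A$, such that for every tree
$t$ and every $n\le\infty$,
\[
  C^{-1}\capa_n^\gamma(t)\le\E[\beta_n]\le C\capa_n^\gamma(t).
\]
The walk is almost surely transient if $t$ carries a nonzero flow to infinity with
$\en_\gamma(\theta)<\infty$, and almost surely recurrent otherwise.
\end{theorem}

Nothing is assumed about the degrees, the growth or the symmetry of $t$. The case
$\kappa>2$ is within reach of the usual moment methods. The substance of the theorem
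is the range $\kappa\le2$, where the averaged network gives the wrong answer.

The positivity of $F_\infty$ is the question of cut-set sums, studied by Falconer
\cite{Falc} and again in \cite{LP92}. Our proof settles its critical case as well.
Here the exponent does not saturate at $2$.

\begin{theorem}\label{thm:flow}
Assume \eqref{hind}, \eqref{hder}, $\kappa<\infty$ and
$\E[A^\kappa\log^+A]<\infty$. Let $\gamma(z)=z^{\kappa-1}$. There is a constant $C$,
depending only on the law of $A$, such that for every tree $t$ and every
$n\le\infty$,
\[
  C^{-1}\capa_n^\gamma(t)\le\E[F_n]\le C\capa_n^\gamma(t).
\]
Almost surely, $F_\infty>0$ if and only if $t$ carries a nonzero flow to infinity
with $\en_\gamma(\theta)<\infty$.
\end{theorem}

The other extreme is the regime of Pemantle and Peres \cite{PP95}, where the minimum
is attained at $s=0$ with zero slope:
\begin{equation}\label{hcen}\tag{$H_{\text{centered}}$}
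  \text{the weights are i.i.d.,}\quad \E[\log A]=0\quad\text{and}\quad
  0<\E[(\log A)^2]<\infty .
\end{equation}
They proved transience when the boundary of $t$ has positive capacity for the kernel
$|x\wedge y|^{1/2}$, and recurrence when the corresponding Hausdorff measure
vanishes. They closed the gap between these two conditions for spherically symmetric
trees, under a restriction on the growth. We close it for all trees.

\begin{theorem}\label{thm:centered}
Assume \eqref{hcen}. Let $\beta^\circ_n$ be the effective conductance between $\rt_*$
and $t_n$ when each edge $\{x_*,x\}$ has conductance $\sqrt{1+|x|}$. There is a
constant $C$, depending only on the law of $A$, such that for every tree $t$ and
every $n\le\infty$,
\[
  C^{-1}\beta_n^\circ\le\E[\beta_n]\le C\beta_n^\circ .
\]
If $\beta^\circ_\infty=0$, the walk is almost surely recurrent. If
$\beta^\circ_\infty>0$, then almost surely some ray has finite total resistance, and
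the walk is transient.
\end{theorem}

The condition $\beta^\circ_\infty>0$ is the capacity condition of \cite{PP95}, so the
new part of Theorem~\ref{thm:centered} is the upper bound.

Recall that a tree is \emph{spherically symmetric} if vertices of equal height have
equal degrees. For such trees Theorem~\ref{thm:main} becomes a series test. We write
$\asymp$ for equality up to positive constant factors.

\begin{corollary}\label{cor}
Assume the hypotheses of Theorem~\ref{thm:main}. Let $t$ be infinite and put
$L_k=m^k\,\#t_k$.
\begin{enumerate}
\item If $\sum_k\gamma(1/L_k)=\infty$, the walk is almost surely recurrent. The
converse holds if $t$ is spherically symmetric.
\item If $t$ is spherically symmetric and $\kappa<2$, then
$\E[\beta_n]\asymp\big(\sum_{k\le n}L_k^{1-\kappa}\big)^{-1/(\kappa-1)}$.
\item The random network and the averaged network have the same type on every tree
if and only if $\kappa>2$.
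\end{enumerate}
\end{corollary}

For example, let $\kappa<2$ and let $t$ be spherically symmetric with
$L_k\asymp k^\delta$. The averaged network is transient for $\delta>1$, whereas the
random one requires $\delta>1/(\kappa-1)$. Taking $\delta=0$ gives the rate of
\cite{R}.

Like \cite{R} and \cite{Hu}, we study the recursion for the conductance through
expectations of suitable functions. The argument of \cite{R} compares the conductance
with the limit of the additive martingale, and no such comparison holds on a general
tree. We use instead a function that is exactly preserved along the edges
(Lemma~\ref{lem:eigen}), so that all losses occur at branch points. A correction term
(Lemma~\ref{lem:N}) then spreads these losses over all vertices.

The perpetuity behind this function is a standard object in the study of local times
\cite{AdR}, and measuring the defect of additivity at a branch point is in the spirit
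of Goldie's implicit renewal theory \cite{Goldie}. The final step, from a
deterministic concave recursion to a capacity, follows an idea of \cite{PP10}.

\begin{remark}
Dependence between siblings lets us treat reinforced walks. Give each directed edge
the initial weight $a_+$ if it points to a child and $a_-$ if it points to the parent.
The walk picks an outgoing edge proportionally to its weight, and adds $1$ to that
weight. By the urn argument of \cite{P88}, this is the annealed walk in a Dirichlet
environment, for which \eqref{hind} holds with
\[
  \E[A^s]=\frac{\Gamma(a_++s)\,\Gamma(a_--s)}{\Gamma(a_+)\,\Gamma(a_-)} .
\]
If $a_->a_++2$, Theorem~\ref{thm:main} gives its type on every tree, with
$m=a_+/(a_--1)$ and $\kappa=a_--a_+-1$.
\end{remark}

\begin{remark}
We do not treat the slow regime, where $s\mapsto\E[A^s]$ has a stationary point in
$(0,1]$ and corrections of order $\exp(cn^{1/3})$ appear \cite{P93,FHS}. Also, the
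expectation cannot be removed from the estimate of Theorem~\ref{thm:main}. On a
half-line with $A$ non-constant, $\beta_n$ is almost surely exponentially smaller than
$\E[\beta_n]\asymp m^n$.
\end{remark}

\section{An exact identity and the lower bound}\label{sec:lower}

In Sections~\ref{sec:lower} to~\ref{sec:flow} we treat two cases together. In the
\emph{electric case}, the hypotheses and the gauge are those of
Theorem~\ref{thm:main}, and $u\oplus v=u+v$. In the \emph{flow case}, they are those
of Theorem~\ref{thm:flow}, and $u\oplus v=\max(u,v)$. The letters $c$ and $C$ denote
positive constants that may change from line to line. They never depend on $t$, on
$n$, or on the joint law of siblings.

Fix $n<\infty$. When a vertex $x$ is given, sums over $y$ run over its children. For
$z\in[0,\infty]$ let $b(z)=(1\oplus z^{-1})^{-1}$, which is $z/(1+z)$ or $1\wedge z$.
Set $\ceff_x=\infty$ and $B_x=1$ if $|x|=n$. For $|x|<n$, set
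\begin{equation}\label{eq:rec}
  \ceff_x=\sum_yZ_y,\quad\text{where } Z_y=A(y)B_y,\qquad\text{and}\qquad B_x=b(\ceff_x).
\end{equation}
The series and parallel laws give $B_\rt=\beta_n$ in the electric case and $B_\rt=F_n$
in the flow case. By \eqref{hind}, the variables $B_y$ in \eqref{eq:rec} are
independent of each other and of the family $(A(y))_y$.

Let $\hat A$ have the size-biased law, defined by $\E[f(\hat A)]=\E[Af(A)]/m$. Let
$\Pi_k=\hat A_1\cdots\hat A_k$ be the products of independent copies of $\hat A$, with
$\Pi_0=1$, and let
\[
  R=\Pi_0\oplus\Pi_1\oplus\Pi_2\oplus\cdots .
\]
Since $\E[\log\hat A]<0$, we have $1\le R<\infty$ almost surely. Moreover $R$ has the
law of $1\oplus\hat AR$, with $\hat A$ and $R$ independent. Define
\[
  h(z)=\E\Big[\frac1{R\oplus z^{-1}}\Big]\qquad\text{and}\qquad
  \varphi(z)=1-\frac{h(z)}z ,
\]
with $\varphi(0)=0$ and $\varphi(\infty)=1$. Explicitly,
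\begin{equation}\label{eq:phi}
  \varphi(z)=\E\Big[\frac{zR}{1+zR}\Big]\ \text{(electric case)},\qquad
  \varphi(z)=\E\Big[\Big(1-\frac1{zR}\Big)^+\Big]\ \text{(flow case)}.
\end{equation}
Both $h$ and $\varphi$ are non-decreasing. As
$1\oplus z^{-1}\le R\oplus z^{-1}\le R\,(1\oplus z^{-1})$,
\begin{equation}\label{eq:hb}
  \E[1/R]\;b(z)\le h(z)\le b(z)\qquad\text{and}\qquad
  \tfrac12(1\wedge z)\le b(z)\le1\wedge z .
\end{equation}

\begin{lemma}\label{lem:eigen}
For every $z\in[0,\infty]$, we have $\E[h(A\,b(z))]=m\,h(z)$.
\end{lemma}

\begin{proof}
We may assume $z>0$. Taking $A$ and $\hat A$ independent of $R$,
\[
  \E[h(A\,b(z))]=\E\Big[\frac{A}{AR\oplus1\oplus z^{-1}}\Big]
  =m\,\E\Big[\frac{1}{(1\oplus\hat AR)\oplus z^{-1}}\Big]=m\,h(z).\qedhere
\]
\end{proof}

The next lemma comes from classical renewal estimates and is proved in the appendix.

\begin{lemma}\label{lem:gauge}
We have $\varphi\asymp\gamma$ on $(0,1]$. Consequently $\varphi(2z)\le C\varphi(z)$
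for all $z$, and for some $a\in(0,1]$,
\begin{equation}\label{eq:reg}
  \varphi(\varepsilon z)\le C\varepsilon^a\varphi(z)\qquad
  \text{for all }\varepsilon,z\in(0,1].
\end{equation}
\end{lemma}

We call the inequality $\varphi(2z)\le C\varphi(z)$ \emph{doubling}. For any family of
numbers $(w_x)$ and any $|x|<n$, we use the notation
\[
  \overline w_x=m\sum_yw_y .
\]
Let $u_x=\E[B_x]$ and $U_x=\E[h(\ceff_x)]$. By \eqref{eq:hb}, we have
$c\,u_x\le U_x\le u_x\le1$. Lemma~\ref{lem:eigen} gives
$\overline U_x=\E\big[\sum_yh(Z_y)\big]$. Since $h(z)=z(1-\varphi(z))$, we obtain for
$|x|<n$ the exact identity
\begin{equation}\label{eq:key}
  U_x=\overline U_x-D_x,\qquad D_x=\E[\Delta_x],\qquad
  \Delta_x=\sum_yZ_y\big(\varphi(\ceff_x)-\varphi(Z_y)\big)\ge0 .
\end{equation}

\begin{lemma}\label{lem:defect}
Let $|x|<n$. In both cases $U_x\ge c\,(1\wedge\overline U_x)$. In the electric case,
$D_x\le C\,\overline U_x\,\varphi(\overline U_x)$.
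\end{lemma}

\begin{proof}
Put $s=\sum_yu_y\asymp\overline U_x$. We may assume $s>0$. The variable
$Y=\sum_y(A(y)\wedge1)B_y$ is at most $\ceff_x$ and has mean $\E[A\wedge1]\,s$. Also
$\E[Y^2]\le s+s^2$, because the $B_y$ are independent and at most $1$. By
\eqref{eq:hb} and the Cauchy--Schwarz inequality,
\[
  U_x\ge c\,\E\Big[\frac Y{1+Y}\Big]\ge c\,\frac{\E[Y]^2}{\E[Y]+\E[Y^2]}
  \ge\frac{c\,s}{2+s},
\]
which is the first claim.

In the electric case $\varphi$ is concave and vanishes at $0$, so
$\varphi(\ceff_x)-\varphi(Z_y)\le\varphi(\ceff_x-Z_y)$. Given the weights of the
children of $x$, the variables $Z_y$ and $\ceff_x-Z_y$ are independent. Put
$\Phi(z)=z\varphi(z)=z-h(z)$, which is convex since $h$ is concave. Jensen's
inequality, used first for $\varphi$ and then for $\Phi$ with the coefficients
$u_y/s$, gives
\[
  D_x\le\E\Big[\Phi\Big(\sum_yA(y)u_y\Big)\Big]\le\E[\Phi(sA)].
\]
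If $s\le1$, write $s=b(z)$ with $z\ge s$. By Lemma~\ref{lem:eigen},
$\E[\Phi(sA)]=m(s-h(z))\le m\Phi(s)$, and we conclude by doubling. If $s>1$, then
$\varphi(\overline U_x)\ge c$, and the bound $D_x\le\overline U_x$ suffices.
\end{proof}

These inequalities are turned into a capacity bound by a deterministic lemma.

\begin{lemma}\label{lem:detlower}
Let $c_0\in(0,1]$ and $C_0>0$. Let $(w_x)_{|x|\le n}$ be non-negative numbers such
that $w_x\ge c_0$ for $|x|=n$, and such that for $|x|<n$,
\[
  w_x\ge c_0\,(1\wedge\overline w_x)\qquad\text{and}\qquad
  w_x\ge\overline w_x\big(1-C_0\,\varphi(\overline w_x)\big).
\]
Then $w_\rt\ge c\capa^\gamma_n(t)$, where $c>0$ depends only on $c_0$, $C_0$ and the
law of $A$.
\end{lemma}

\begin{proof}
We first merge the two assumptions: there is $C_1$ such that
\begin{equation}\label{eq:mono}
  w_x\ge s\,\big(1-C_1\varphi(s)\big)\qquad
  \text{whenever }0\le s\le c_0\wedge\overline w_x .
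\end{equation}
Indeed, if $\overline w_x\ge s/c_0$, the first assumption gives $w_x\ge s$. Otherwise
$C_0\varphi(\overline w_x)\le C_1\varphi(s)$ by doubling, and \eqref{eq:mono} follows
from the second assumption and $w_x\ge0$.

Let $\theta$ be a nonzero flow with $\en_\gamma(\theta)\le\theta(\rt)\le1$, and let
$f(x)=m^{-|x|}\theta(x)$. Then
\[
  \en_\gamma(\theta)=\sum_{\xi\in t_n}\theta(\xi)\sum_{x\preceq\xi}\gamma(f(x)).
\]
Remove the mass of all $\xi\in t_n$ for which the inner sum exceeds $2$. By Markov's
inequality, this leaves a flow $\theta'\le\theta$ of strength at least $\theta(\rt)/2$.

Consider a path from $\rt$ to $t_n$ in the support of $\theta'$. At most $2/\gamma(1)$
of its vertices have $f>1$. Moreover $f(\rt)\le1$, and $f$ is multiplied by at most
$1/m$ at each step. Hence $f\le M:=m^{-2/\gamma(1)}$ on this path. Let
$f'(x)=\varepsilon M^{-1}m^{-|x|}\theta'(x)$ with $\varepsilon\le c_0$. On the support
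of $\theta'$ we have $f'\le c_0$, and $\varphi(f')\le C\varepsilon^a\gamma(f)$ by
Lemma~\ref{lem:gauge}.

For $x$ in this support, let $P_x$ be the largest sum of $\varphi(f')$ along a path
that descends from $x$ to $t_n$ within the support. We fix $\varepsilon$, independently
of $t$, $n$ and $\theta$, so small that $C_1P_x\le1/2$ for all such $x$. We claim that
\[
  w_x\ge f'(x)\,(1-C_1P_x).
\]
This is clear at level $n$. Suppose it holds for the children of $x$ in the support,
and let $P$ be the largest of their $P_y$. Then
$\overline w_x\ge s:=f'(x)(1-C_1P)$, and \eqref{eq:mono} gives
\[
  w_x\ge f'(x)(1-C_1P)\big(1-C_1\varphi(f'(x))\big)\ge f'(x)(1-C_1P_x).
\]
The claim follows by induction. At the root it gives
$w_\rt\ge\varepsilon\theta(\rt)/(4M)$.
\end{proof}

At level $n$ we have $U_x=\E[1/R]$. So Lemma~\ref{lem:defect} allows us to take
$w=U$, and we obtain the following.

\begin{proposition}\label{prop:lower}
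In the electric case, $\E[\beta_n]\ge c\capa_n^\gamma(t)$.
\end{proposition}

\section{Upper bound and almost sure criterion}

For the upper bound we would like to have
$D_x\ge c\,\overline U_x\varphi(\overline U_x)$. This is false: $D_x$ vanishes when
$x$ has one child, and it is small whenever one term usually dominates the sum
$\sum_yZ_y$. We shall see that such a deficit is always compensated further from the
root. Everything in this section, up to and including Proposition~\ref{prop:upper},
holds in both cases.

Fix $p\in(0,1)$, on which the constants may now depend, and let
\[
  g(z)=h(z)\,\varphi(z)^p .
\]
In contrast with $h$, this function is strictly contracted along an edge.

\begin{lemma}\label{lem:contract}
There is $\rho\in(0,1)$ such that $\E[g(A\,b(z))]\le\rho\,m\,g(z)$ for all
$z\in[0,\infty]$.
\end{lemma}

\begin{proof}
Let $z>0$, $Z=A\,b(z)$ and $X=\varphi(Z)/\varphi(z)$. By Lemma~\ref{lem:eigen},
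$h(Z)/(m\,h(z))$ is the density of a probability $\mathbf Q$. We must show that
$\E_{\mathbf Q}[X^p]\le\rho$.

First, $\E_{\mathbf Q}[X]\le1$. This is obvious for $z=\infty$. For finite $z$, it
follows from Jensen's inequality:
\[
  \frac1{1-\E_{\mathbf Q}[\varphi(Z)]}\le\E_{\mathbf Q}\Big[\frac1{1-\varphi(Z)}\Big]
  =\frac{\E[Z]}{m\,h(z)}=\frac{b(z)}{h(z)}\le\frac1{1-\varphi(z)} .
\]

Next we show that $X$ is not concentrated near $1$. As $m<1$, there are
$0<a_0<a_1<1$ such that the event $\{a_0\le A\le a_1\}$ has positive probability. On
this event $h(Z)\ge c\,h(z)$ by \eqref{eq:hb}, so its $\mathbf Q$-probability is
bounded below uniformly in $z$. On the same event $Z\le a_1z_1$, where $z_1=1\wedge z$.

By \eqref{eq:reg}, there is $K>1/a_1$, independent of $z$, such that
$\varphi(z_1/K)\le\varphi(z_1)/2$. By \eqref{eq:phi}, the function
$\lambda\mapsto\varphi(z_1/\lambda)$ is convex. Interpolating between $\lambda=1$ and
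$\lambda=K$ gives
\[
  \varphi(a_1z_1)\le(1-\eta)\,\varphi(z_1)\le(1-\eta)\,\varphi(z),\qquad
  \eta=\frac{1/a_1-1}{2(K-1)} .
\]
Thus $\mathbf Q(X\le1-\eta)\ge c$.

The function $v\mapsto1+p(v-1)-v^p$ is non-negative on $[0,\infty)$ and bounded away
from zero on $[0,1-\eta]$. Therefore
$\E_{\mathbf Q}[X^p]\le1+p\,(\E_{\mathbf Q}[X]-1)-c\le1-c$.
\end{proof}

Let $G_x=\E[g(\ceff_x)]$. We define the correction term $N_x$ by
\[
  G_x=U_x^{1-p}N_x^{\,p},
\]
with $N_x=0$ if $U_x=0$. By H\"older's inequality,
\begin{equation}\label{eq:holder}
  \overline G_x\le\overline U_x^{\,1-p}\,\overline N_x^{\,p}.
\end{equation}

\begin{lemma}\label{lem:N}
For $|x|\le n$ we have $c\,U_x\varphi(U_x)\le N_x\le U_x$. There is $C_2\ge1$ such
that, for $|x|<n$,
\begin{equation}\label{eq:N}
  N_x\le\rho\,\overline N_x+C_2D_x .
\end{equation}
\end{lemma}

\begin{proof}
We may assume $U_x>0$. Since $g\le h$, we have $G_x\le U_x$ and so $N_x\le U_x$. The
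event $\{h(\ceff_x)\ge U_x/2\}$ carries at least half of the expectation
$\E[h(\ceff_x)]$, and on it $\ceff_x\ge U_x/2$. Hence
$G_x\ge\frac12U_x\,\varphi(U_x/2)^p$, and the lower bound on $N_x$ follows by doubling.

Now let $|x|<n$. We use
$\varphi(\ceff_x)^p\le\varphi(Z_y)^p+(\varphi(\ceff_x)-\varphi(Z_y))^p$ and
$1-\varphi(\ceff_x)\le1-\varphi(Z_y)$, and then H\"older's inequality:
\begin{align*}
  g(\ceff_x)&=\big(1-\varphi(\ceff_x)\big)\sum_yZ_y\,\varphi(\ceff_x)^p\\
  &\le\sum_yg(Z_y)+\big(1-\varphi(\ceff_x)\big)
     \sum_yZ_y\big(\varphi(\ceff_x)-\varphi(Z_y)\big)^p\\
  &\le\sum_yg(Z_y)+\big(1-\varphi(\ceff_x)\big)\,\ceff_x^{1-p}\Delta_x^p
  \ \le\ \sum_yg(Z_y)+h(\ceff_x)^{1-p}\Delta_x^p .
\end{align*}
Take expectations. By Lemma~\ref{lem:contract}, H\"older's inequality,
\eqref{eq:holder} and $U_x\le\overline U_x$,
\[
  G_x\le\rho\,\overline G_x+U_x^{1-p}D_x^p
  \le\overline U_x^{\,1-p}\big(\rho\,\overline N_x^{\,p}+D_x^p\big).
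\]
The convexity of $v\mapsto v^{1/p}$, with coefficients $\rho$ and $1-\rho$, then gives
\[
  G_x^{1/p}\,\overline U_x^{\,1-1/p}\le\rho\,\overline N_x+(1-\rho)^{1-1/p}D_x .
\]
It remains to replace $\overline U_x$ by $U_x$ on the left. Since $G_x\le U_x$, the
function $v\mapsto G_x^{1/p}v^{1-1/p}$ is Lipschitz with constant $1/p$ on the interval
$[U_x,\overline U_x]$, whose length is $D_x$. This proves \eqref{eq:N}.
\end{proof}

\begin{proposition}\label{prop:upper}
In both cases, $\E[B_\rt]\le C\capa_n^\gamma(t)$.
\end{proposition}

\begin{proof}
Take $p=1/2$ and let $w_x=\frac12(U_x+N_x/C_2)$, so that $U_x/2\le w_x\le U_x\le1$.
When we combine \eqref{eq:key} and \eqref{eq:N}, the terms $D_x$ cancel. For $|x|<n$
we get
\[
  w_x\le\frac12\Big(\overline U_x+\frac\rho{C_2}\,\overline N_x\Big)
  =m\sum_y\Big(w_y-\frac{1-\rho}{2C_2}\,N_y\Big).
\]
Now $N_y\ge c\,w_y\varphi(w_y)$ by Lemma~\ref{lem:N}. So there is $c_3\in(0,1/2]$ such
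that
\begin{equation}\label{eq:sub}
  w_x\le m\sum_yw_y\big(1-c_3\varphi(w_y)\big).
\end{equation}

We build a flow $\theta$ with $\theta(\rt)=w_\rt$. If $\theta(x)>0$ and $|x|<n$, we
share $\theta(x)$ among the children of $x$ in proportion to the terms of the sum in
\eqref{eq:sub}. This is possible because $\theta(x)>0$ implies $w_x>0$, by induction.
Let
\[
  f(x)=m^{-|x|}\theta(x)\qquad\text{and}\qquad
  v_x=\prod_{\rt\prec x'\preceq x}\big(1-c_3\varphi(w_{x'})\big).
\]
By \eqref{eq:sub} and induction from the root, $f(x)\le v_xw_x\le1$.

Let $\varepsilon\in(0,1]$. For $x\ne\rt$, Lemma~\ref{lem:gauge} and the inequality
$1-(1-s)^a\ge as$ give
\[
  \gamma(\varepsilon f(x))\le C\varepsilon^av_x^a\,\varphi(w_x)
  \le C\varepsilon^a\big(v_{x_*}^a-v_x^a\big).
\]
Also $\gamma(\varepsilon f(\rt))\le C\varepsilon^a$. The sum along a path telescopes,
so $\sum_{x\preceq\xi}\gamma(\varepsilon f(x))\le C\varepsilon^a$ for all $\xi\in t_n$.
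For a small enough constant $\varepsilon$ this is at most $1$, and then
$\en_\gamma(\varepsilon\theta)\le\varepsilon\theta(\rt)\le1$. Hence
$\capa^\gamma_n(t)\ge\varepsilon w_\rt\ge c\,\E[B_\rt]$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:main}]
For finite $n$, combine Propositions~\ref{prop:lower} and~\ref{prop:upper}.

Restricting a flow to a lower level decreases its energy, so $\capa_n^\gamma(t)$
decreases to a limit that is at least $\capa^\gamma_\infty(t)$. Conversely, take a
nearly optimal flow for each $n$ and extract a pointwise limit. It is a flow to infinity
because $t$ is locally finite, and it satisfies the constraint by Fatou's lemma. Thus
$\capa_n^\gamma(t)\to\capa_\infty^\gamma(t)$, and the estimate extends to $n=\infty$.

If a nonzero flow $\theta$ to infinity has finite energy, then
$\en_\gamma(\varepsilon\theta)/\varepsilon\to0$ as $\varepsilon\to0$, by dominated
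convergence. So such a flow exists if and only if $\capa^\gamma_\infty(t)>0$, that is,
if and only if $\Pt(\beta_\infty>0)>0$.

Finally, changing finitely many weights multiplies all conductances by factors bounded
away from $0$ and $\infty$. Hence $\{\beta_\infty>0\}$ is a tail event for the
independent families in \eqref{hind}, and its probability is $0$ or $1$.
\end{proof}

\begin{remark}
In the electric case, \eqref{hkappa} was used only through Lemma~\ref{lem:gauge}, and
doubling is automatic by concavity. So Theorem~\ref{thm:main} holds with the gauge
$\gamma=\varphi$ under \eqref{hind}, \eqref{hder} and \eqref{eq:reg} alone.
\end{remark}

\section{Lower bound for the maximal flow}\label{sec:flow}

In the flow case, the defect $D_x$ may involve higher moments of the $B_y$. We control
them with the same correction term, now taken with the opposite sign. We use
Rosenthal's inequality \cite{Ros}.

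\begin{fact}\label{fact:ros}
If $\alpha\ge1$ and $Y_1,\dots,Y_k$ are independent and non-negative, then
\[
  \E\Big[\Big(\sum_iY_i\Big)^\alpha\Big]
  \le C_\alpha\sum_i\E[Y_i^\alpha]+C_\alpha\Big(\sum_i\E[Y_i]\Big)^\alpha .
\]
\end{fact}

\begin{proof}[Proof of Theorem~\ref{thm:flow}]
The upper bound is Proposition~\ref{prop:upper}. The passage to $n=\infty$ and the
zero--one law are the same as above. It remains to prove the lower bound for finite $n$.

Put $\alpha=\kappa-1$. Take $p=1/2$ if $\alpha\le1$, and $p=1-1/\alpha$ if $\alpha>1$.
We claim that for every $\eta>0$ there is $C_\eta$ such that, for $|x|<n$,
\begin{equation}\label{eq:Dflow}
  D_x\le C_\eta\,\overline U_x\,\varphi(\overline U_x)+\eta\,\overline N_x .
\end{equation}
As $D_x\le\overline U_x$, we may assume $\overline U_x\le1$. Then
$\overline U_x\varphi(\overline U_x)\asymp\overline U_x^{\,\kappa}$.

The sequence $(\Pi_k^\alpha)$ is a martingale with mean $1$, so
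$\Pt(R>r)\le r^{-\alpha}$ for all $r>0$. By \eqref{eq:phi}, $\varphi$ is absolutely
continuous and $\varphi'(z)\le z^{-1}\Pt(R>1/z)\le z^{\alpha-1}$. With
$Z'_y=\ceff_x-Z_y$, this gives
\[
  \Delta_x\le\frac1\alpha\sum_yZ_y\big(\ceff_x^\alpha-Z_y^\alpha\big)
  \le C\sum_yZ_y\,(Z_y')^\alpha+C\,\ind_{\{\alpha>1\}}\sum_yZ_y^\alpha Z'_y .
\]
Condition on the weights of the children of $x$, and put $\Sigma=\sum_yA(y)u_y$. The
variables $Z_y$ and $Z_y'$ are then independent. We use Jensen's inequality if
$\alpha\le1$, and Fact~\ref{fact:ros} if $\alpha>1$, to obtain
\[
  D_x\le C\,\E[\Sigma^\kappa]
  +C\,\ind_{\{\alpha>1\}}\sum_y\E\big[\Sigma\,A(y)^\alpha\big]\,\E[B_y^\alpha].
\]
By Minkowski's inequality, $\|\Sigma\|_\kappa\le C\overline U_x$. This proves
\eqref{eq:Dflow} when $\alpha\le1$.

When $\alpha>1$, H\"older's inequality gives $\E[\Sigma A(y)^\alpha]\le C\overline U_x$.
Our choice of $p$ gives $g(z)\asymp b(z)^{1+\alpha p}=b(z)^\alpha$, so that
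$\E[B_y^\alpha]\le CG_y$. By \eqref{eq:holder} and the identity $2-p=\kappa(1-p)$,
\[
  D_x\le C\,\overline U_x^{\,\kappa}+C\,\overline U_x\,\overline G_x
  \le C\,\overline U_x^{\,\kappa}
  +C\,\big(\overline U_x^{\,\kappa}\big)^{1-p}\,\overline N_x^{\,p}.
\]
Now \eqref{eq:Dflow} follows from Young's inequality.

Let $w_x=U_x-N_x/2\in[U_x/2,U_x]$. By \eqref{eq:key} and \eqref{eq:N},
\[
  w_x\ge\overline w_x+\frac{1-\rho}2\,\overline N_x-\Big(1+\frac{C_2}2\Big)D_x .
\]
Apply \eqref{eq:Dflow} with $\eta=(1-\rho)/(2+C_2)$. Since
$\overline U_x\le2\overline w_x$, doubling gives
$w_x\ge\overline w_x(1-C\varphi(\overline w_x))$. We also have
$w_x\ge c\,(1\wedge\overline w_x)$ by Lemma~\ref{lem:defect}, and $w_x\ge\E[1/R]/2$ at
level $n$. Lemma~\ref{lem:detlower} yields
$\E[F_n]\ge w_\rt\ge c\capa_n^\gamma(t)$.
\end{proof}

\section{Comparison with percolation and the centered case}

We return to conductances, and keep the notation \eqref{eq:rec} with $b(z)=z/(1+z)$.
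Let
\[
  \res(x)=\sum_{\rt\preceq x'\preceq x}\frac1{\cd(x')}\qquad\text{and}\qquad
  \pi_k=\E\big[1/\res(x)\big]\quad\text{for }|x|=k .
\]
Thus $\res(x)$ is the resistance of the path from $\rt_*$ to $x$, and $(\pi_k)$
decreases from $\pi_0=1$. The following comparison needs no assumption on the law of
$A$. For deterministic weights it is one half of the theorem of \cite{L92}.

\begin{proposition}\label{prop:perc}
Assume that the weights are i.i.d. Consider the independent percolation on $t$ that
keeps each edge $\{y_*,y\}$, $y\ne\rt$, with probability $\pi_{|y|}/\pi_{|y|-1}$. Then
$\E[\beta_n]$ is at most the probability that $\rt$ is connected to $t_n$.
\end{proposition}

\begin{proof}
For $|x|=k\le n$, define $q_x$ by
\[
  \pi_k\,q_x=\E\Big[\Big(\res(x)+\frac1{\cd(x)\ceff_x}\Big)^{-1}\Big].
\]
The right-hand side is the expected conductance of the network formed by the ancestors
and the descendants of $x$. We have $q_\rt=\E[\beta_n]$, and $q_x=1$ at level $n$.

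Let $k<n$, and let $\nu$ be the law of $\cd(x)\res(x)$ under the probability with
density $1/(\pi_k\res(x))$. Since $\ceff_x$ is independent of $(\cd(x),\res(x))$,
\[
  1-q_x=\int\E\Big[\frac1{1+r\,\ceff_x}\Big]\,\nu(\mathrm dr).
\]
For a child $y$ of $x$, we have
$\res(x)+1/(\cd(x)Z_y)=\res(y)+1/(\cd(y)\ceff_y)$. The same computation therefore gives
\[
  1-\frac{\pi_{k+1}}{\pi_k}\,q_y=\int\E\Big[\frac1{1+rZ_y}\Big]\,\nu(\mathrm dr).
\]
Now $1+r\ceff_x\le\prod_y(1+rZ_y)$, and the $Z_y$ are independent. Moreover, all the
functions $r\mapsto\E[1/(1+rZ_y)]$ are non-negative and non-increasing, so Chebyshev's
association inequality applies to them. Hence
\[
  1-q_x\ge\int\prod_y\E\Big[\frac1{1+rZ_y}\Big]\,\nu(\mathrm dr)
  \ge\prod_y\Big(1-\frac{\pi_{k+1}}{\pi_k}\,q_y\Big).
\]
The probability that $x$ is connected to $t_n$ through its descendants satisfies this
relation with equality. The result follows by induction from level $n$.
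\end{proof}

We need two classical results. The first is due to Lyons \cite{L92}.

\begin{fact}\label{fact:lyons}
In the above percolation, the probability that $\rt$ is connected to $t_n$ is at most
\[
  2\,\Big(\inf_{\mu\text{ unit flow}}\ \sum_{\xi,\xi'\in t_n}
  \frac{\mu(\xi)\mu(\xi')}{\pi_{|\xi\wedge\xi'|}}\Big)^{-1}.
\]
\end{fact}

The second collects estimates from fluctuation theory; see \cite{Koz},
\cite[Chapter~XII]{Feller} and \cite[Appendix~A]{Shi}. The function $V$ is the renewal
function of the strict descending ladder heights, and the last item comes from the
duality lemma.

\begin{fact}\label{fact:rw}
Let $(S_k)$ be a centered random walk started at $0$, with finite positive variance,
and let $\tau=\inf\{k:S_k<0\}$.
\begin{enumerate}
\item $\Pt(\min_{j\le k}S_j\ge-u)\le C(1+u)/\sqrt{1+k}$ for all $k,u\ge0$.
\item There is a function $V$ on $[0,\infty)$, with $V(0)=1$ and
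$0\le V(u)\le C(1+u)$, such that $V(S_k)\ind_{\{\tau>k\}}$ is a martingale.
\item $\sum_k\Pt(u\le S_k<u+1,\ \tau>k)\le C$ for all $u\ge0$.
\end{enumerate}
\end{fact}

\begin{proof}[Proof of Theorem~\ref{thm:centered}]
Let $n<\infty$, with $t_n$ non-empty. For a unit flow $\mu$ to level $n$, put
\[
  I(\mu)=\sum_{\xi,\xi'\in t_n}\mu(\xi)\mu(\xi')\sqrt{1+|\xi\wedge\xi'|}
  \ \asymp\ \sum_{|x|\le n}\frac{\mu(x)^2}{\sqrt{1+|x|}} .
\]
By Thomson's principle, $\beta_n^\circ\asymp1/\inf_\mu I(\mu)$. Let $(S_k)$ be the
random walk with step $\log A$. The first item of Fact~\ref{fact:rw} gives
\[
  \pi_k\le\E\big[e^{\min_{j\le k}S_j}\big]
  =\int_0^\infty e^{-u}\,\Pt\Big(\min_{j\le k}S_j\ge-u\Big)\dd u\le\frac C{\sqrt{1+k}} .
\]
The upper bound now follows from Proposition~\ref{prop:perc} and Fact~\ref{fact:lyons}.

The lower bound is a second moment argument, as in \cite{PP95}. Let
$W(x)=V(\log\cd(x))$ if $\cd\ge1$ on all ancestors of $x$, and $W(x)=0$ otherwise.
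Along every path, $W$ is a martingale with mean $1$. So for $\xi\in t_n$, by the last
two items of Fact~\ref{fact:rw},
\[
  \E[W(\xi)\res(\xi)]=\sum_{k\le n}\E\big[V(S_k)e^{-S_k}\ind_{\{\tau>k\}}\big]\le C .
\]
Hence, for a large enough constant $M$, the variable
\[
  Y=\sum_{\xi\in t_n}\mu(\xi)\,W(\xi)\,\ind_{\{\res(\xi)\le M\}}
\]
has mean at least $1/2$. If $|\xi\wedge\xi'|=k$, the martingale property, Wald's
identity and the first item of Fact~\ref{fact:rw} give
\[
  \E[W(\xi)W(\xi')]=\E\big[V(S_k)^2\ind_{\{\tau>k\}}\big]
  \le C+C\,\E[S_{k\wedge\tau}^2]\le C+C\,\E[k\wedge\tau]\le C\sqrt{1+k}.
\]
Thus $\E[Y^2]\le CI(\mu)$ and $\Pt(Y>0)\ge c/I(\mu)$. Optimizing over $\mu$, we get
\begin{equation}\label{eq:ray}
  \Pt\big(\exists\,\xi\in t_n:\ \res(\xi)\le M\big)\ge c\,\beta_n^\circ .
\end{equation}
On this event $\beta_n\ge1/M$, which proves the lower bound.

Both bounds pass to the limit $n\to\infty$. In particular, $\beta_\infty^\circ=0$
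implies $\beta_\infty=0$ almost surely. Suppose that $\beta^\circ_\infty>0$. The events
in \eqref{eq:ray} decrease with $n$, so by K\"onig's lemma some ray has finite
resistance with positive probability. This is a tail event, so it has probability $1$.
\end{proof}

\section*{Appendix: the gauge and the symmetric case}

\begin{proof}[Proof of Lemma~\ref{lem:gauge}]
Doubling and \eqref{eq:reg} follow from the first assertion, the form of $\gamma$ and
the bound $\varphi\le1$. Let $z\in(0,1]$. In the electric case with $\kappa>2$, we have
$\E[\hat A]<1$. Then $\E[R]<\infty$ and $z/2\le\varphi(z)\le z\,\E[R]$.

In all other cases, put $\alpha=\kappa-1$ and $\Pi^*=\sup_k\Pi_k$. We have Cram\'er's
estimate
\begin{equation}\label{eq:cramer}
  \Pt(\Pi^*\ge r)\asymp r^{-\alpha},\qquad r\ge1 .
\end{equation}
Indeed, $\E[\hat A^\alpha]=1$, so we may tilt the law of each step by $\hat A^\alpha$.
The walk $\log\Pi_k$ then has a positive drift, which is finite because
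$\E[A^\kappa\log^+A]<\infty$. The quantity $r^\alpha\Pt(\Pi^*\ge r)$ is the tilted
expectation of $e^{-\alpha O_r}$, where $O_r$ is the overshoot at level $\log r$. These
overshoots are tight by the renewal theorem, whether the walk is lattice or not
\cite[Chapters~XI and~XII]{Feller}.

In the flow case, \eqref{eq:phi} gives
$\frac12\Pt(\Pi^*\ge2/z)\le\varphi(z)\le\Pt(\Pi^*\ge1/z)$, so
$\varphi(z)\asymp z^\alpha$.

In the electric case with $\alpha\le1$, it gives
\[
  \tfrac12\,\E[1\wedge z\Pi^*]\le\varphi(z)\le\sum_{k\ge0}\E[1\wedge z\Pi_k].
\]
By \eqref{eq:cramer}, the left-hand side is at least
$z/2+c\,z^\alpha\int_z^1u^{-\alpha}\dd u\asymp\gamma(z)$. For the right-hand side, note
that the walk $\log\Pi_k$ is transient. By the strong Markov property, its expected
number of visits to $[j,j+1)$ is at most $C\,\Pt(\Pi^*\ge e^j)$. So the right-hand side
is at most
\[
  C\sum_{j\in\mathbb Z}\big(1\wedge ze^{j}\big)\big(1\wedge e^{-\alpha j}\big)
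  \asymp\gamma(z).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Let $\theta$ be a flow of strength $s$ to level $n$. At each level $k$, at least half
of its mass sits on vertices with $\theta(x)\ge s/(2\,\#t_k)$. Hence
\[
  \en_\gamma(\theta)\ge\frac s2\sum_{k\le n}\gamma\Big(\frac s{2L_k}\Big).
\]
On a spherically symmetric tree, the uniform flow of strength $s$ has energy
$s\sum_{k\le n}\gamma(s/L_k)$. Since $\gamma(2z)\le2\gamma(z)$, the first two items
follow from Theorem~\ref{thm:main}.

If $\kappa>2$, then $\en_\gamma$ is the energy of the averaged network, so the two
networks have the same type. If $\kappa\le2$, take the spherically symmetric tree for
which $\#t_k$ is the largest power of $2$ not exceeding
$m^{-k}(1+k)\log^{3/2}(e+k)$. Then $\sum_k1/L_k<\infty$ and
$\sum_k\gamma(1/L_k)=\infty$. The averaged network is transient and the random one is
recurrent.
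\end{proof}

\end{document}
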